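\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zl}{\mathbb Z_{(\ell)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
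\numberwithin{equation}{section}

\title[Modular Degree Divisibility]{Modular Degree Divisibility for Congruence Covers and Newform Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\pi_E:X_0(M)\to E\) be a strong Weil parametrization. For squarefree
\(M\), we prove that \(\deg\pi_E\) divides the degree of every holomorphic map
from a congruence cover of \(X_0(M)\) to a complex elliptic curve isogenous to
\(E\). It also divides the degree of every holomorphic map from any congruence
modular curve to \(E\) itself, and we give an explicit integral basis for these
maps. For general \(M\), the first divisibility holds under conditions at the
additive primes alone. Counterexamples show that restrictions of both kinds are
necessary. We also prove, for a newform of any level \(M\) and any coefficient
field, that the modular degree of \(A_f\) divides the degree of every morphism
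over \(\Q\) from \(X_0(N)\) to an abelian variety \(\Q\)-isogenous to \(A_f\).
These results extend a theorem of Jeon and Kwon on maps over \(\Q\) from
\(X_0(N)\) to elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let \(E/\Q\) be a strong Weil curve of conductor \(M\), with optimal
parametrization \(\pi_E:X_0(M)\to E\), minimal N\'eron differential
\(\omega_E\), and Manin constant \(c_E\). Jeon and Kwon
\cite[Theorem~1.1]{JeonKwon} proved that
\begin{equation}\label{eq:JK}
        \deg\pi_E\mid c_E^{\Omega(N/M)}\deg g
\end{equation}
whenever \(M\mid N\) and \(g\) is a nonconstant morphism over \(\Q\) from
\(X_0(N)\) to a curve \(\Q\)-isogenous to \(E\). Here \(\Omega(n)\) is the number
of prime factors of \(n\), with multiplicity. \v{C}esnavi\v{c}ius
\cite{Cesnavicius} showed that \(c_E=1\) for squarefree \(M\), and a recent
preprint of Chi--Liu--Nie \cite[Theorem~1.1]{ChiLiuNie} proves \(c_E=1\) for all
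\(M\). Thus \(\deg\pi_E\mid\deg g\) is known for these morphisms. Their degrees
can be computed by an algorithm of Derickx--Jeon--Kwon--Orli\'c \cite{DJKO},
based on the degree pairing of \cite{DerickxOrlic}.

In \eqref{eq:JK}, and in its analogue for the curves between \(X_1(N)\) and
\(X_0(N)\) in \cite{JeonKwon}, the map is defined over \(\Q\) and the target has
dimension one. This leaves two questions. Does the divisibility hold for maps
over \(\C\), and for other modular curves? Such maps involve the twists of the
newform, so they need not be rational combinations of degeneracy maps. And does
it hold for newform quotients of higher dimension, where the Manin constant need
not be \(1\) \cite{Cesnavicius}?

For a congruence subgroup \(\Gamma\), let \(X_\Gamma\) be the compact modular
curve over \(\C\).

\begin{theorem}\label{thm:semistable}
Let \(E/\Q\) be a strong Weil curve of squarefree conductor \(M\). Let
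\(\Gamma\subseteq\SL(\Z)\) be a congruence subgroup, let \(E'\) be a complex
elliptic curve isogenous to \(E\), and let \(g:X_\Gamma\to E'\) be a nonconstant
holomorphic map. If \(\Gamma\subseteq\Gamma_0(M)\), or if \(E'=E\), then
\[
        \deg\pi_E\mid\deg g.
\]
\end{theorem}

In particular, \(\deg\pi_E\) is both the least degree and the greatest common
divisor of the degrees of all parametrizations of \(E\) by congruence modular
curves. For general \(M\), restrictions are needed only at the primes of
additive reduction. Let \(D\) be the product of the primes \(p\) with
\(p^2\mid M\).

\begin{theorem}\label{thm:general}
Let \(E/\Q\) be a strong Weil curve of conductor \(M\) with \(c_E=1\). Let
\(M\mid N\), let \(n\) be prime to \(D\), and let \(\Gamma\) be a group with
\[
        \Gamma_1(N)\cap\Gamma(n)\subseteq\Gamma\subseteq\Gamma_0(N).
\]
Let \(u:E'\to E\) be an isogeny of complex elliptic curves, and let
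\(g:X_\Gamma\to E'\) be a nonconstant holomorphic map. If the Fourier
coefficients of \((u\circ g)^*\omega_E\) at \(\infty\) lie in a number field
unramified at the primes dividing \(D\), then \(\deg\pi_E\mid\deg g\).
\end{theorem}

By \cite{ChiLiuNie}, the hypothesis \(c_E=1\) always holds. None of the other
theorems in this introduction depends on that preprint.

Both theorems rest on an explicit basis. Let \(\cB\subset\Q/\Z\) be the set of
\(b\) whose \(p\)-primary component has a representative in \([0,1-1/p)\) for
every prime \(p\). Write \(J(n)\) for the Jacobian of \(X_{\Gamma(n)}\).

\begin{theorem}\label{thm:basis}
If \(M\) is squarefree, then the maps \(\tau\mapsto\pi_E(r\tau+b)\), for
\(r\in\Q_{>0}\) and \(b\in\cB\), form a \(\Z\)-basis of
\(\varinjlim_n\Hom_\C(J(n),E)\).
\end{theorem}

The members with \(b=0\) and \(r\mid N/M\) form the old basis of
\(\Hom_\Q(J_0(N),E)\) found in \cite[Theorem~1.2]{JeonKwon}. A version for
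general \(M\) is Theorem~\ref{thm:basis-general}.

For the second question, let \(g:X\to A\) be a morphism from a curve to an
abelian variety, and suppose that the induced map \(J(X)\to A\) is surjective.
Define \(\deg g\) as the square root of the degree of the polarization
\(A^\vee\to J(X)\to A\). This is the usual degree when \(\dim A=1\). For a
newform \(f\in S_2(\Gamma_0(M))\) with optimal quotient \(A_f\) of \(J_0(M)\),
the degree of \(\pi_f:X_0(M)\to A_f\) is the modular degree of \(f\). Its square
is the modular number of \cite{ARS}.

\begin{theorem}\label{thm:newform}
Let \(f\in S_2(\Gamma_0(M))\) be any newform, let \(M\mid N\), and let \(A'/\Q\)
be \(\Q\)-isogenous to \(A_f\). Then every nonconstant morphism
\(g:X_0(N)\to A'\) over \(\Q\) satisfies
\[
        \deg\pi_f\mid\deg g.
\]
\end{theorem}

The proof of Theorem~\ref{thm:newform} uses no integral models. In dimension
one, it removes \(c_E\) from \eqref{eq:JK} independently of Manin's conjecture.

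The unrestricted form of Theorems~\ref{thm:semistable} and~\ref{thm:general} is
false. If \(p^2\mid M\) and \(p\equiv1\pmod4\), there is a map \(X_0(M)\to E\)
over \(\Q(\sqrt p)\) of degree \(\frac{p+1}4\deg\pi_E\)
(Proposition~\ref{prop:additive-example}). For \(M=370\), there is a map of degree
\(\frac43\deg\pi_E\) with \(\Gamma\not\subseteq\Gamma_0(M)\) and \(E'\ne E\)
(Proposition~\ref{prop:370}). We do not determine the exact loss in these
excluded cases, nor whether Theorem~\ref{thm:semistable} extends to higher
dimension.

Section~\ref{sec:background} fixes notation and proves a form of Ihara's lemma.
Section~\ref{sec:newform} deduces denominator estimates in cohomology and proves
Theorem~\ref{thm:newform}. Section~\ref{sec:basis} proves the basis theorem and
restates it in terms of Bruhat--Tits trees. In Section~\ref{sec:main}, we use
the trees to write an arbitrary parametrization as a sum of traces, which gives
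Theorems~\ref{thm:semistable} and~\ref{thm:general}. Section~\ref{sec:examples}
contains the counterexamples.

\section{Notation and background}\label{sec:background}

\subsection{Cohomology of modular curves}

Put \(\gamma_{r,b}=\mat rb01\) and \(\delta_r=\gamma_{r,0}\). A \emph{congruence
group} is a subgroup of \(\SL(\Q)\) containing some \(\Gamma(n)\) with finite
index. We always adjoin \(-1\), which does not change the curve. Let
\[
        \cH=\varinjlim_\Gamma H^1(X_\Gamma,\Q).
\]
The group \(\GL^+(\Q)\) acts on \(\cH\) by pullback, written \(z\mapsto z|\gamma\),
and \(\cH^\Gamma=H^1(X_\Gamma,\Q)\). By strong approximation, the action of
\(\SL(\Q)\) extends to an action of \(\SL(\mathbb A_f)\) with open stabilizers,
where \(\mathbb A_f\) denotes the finite adeles.

We regard \(z\in\cH^\Gamma\) as a homomorphism \(\Gamma\to\Q\) that kills the
parabolic elements. It is \emph{integral on \(X_\Gamma\)} if its values lie in
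\(\Z\), and \emph{\(\ell\)-integral on \(X_\Gamma\)} if they lie in \(\Zl\). Write
\((\ ,\ )_\Gamma\) for the cup product on \(X_\Gamma\), and \((\ ,\ )_N\) when
\(\Gamma=\Gamma_0(N)\). For \(\Gamma'\subseteq\Gamma\), the pushforward is
\(\tr z=\sum_{\gamma\in\Gamma'\backslash\Gamma}z|\gamma\). It preserves
integrality, and
\begin{equation}\label{eq:projection}
        (z,z')_{\Gamma'}=(\tr z,z')_\Gamma
        \qquad(z\in\cH^{\Gamma'},\ z'\in\cH^\Gamma).
\end{equation}
For \(rN'\mid N\), let \(\iota_r:X_0(N)\to X_0(N')\) be the degeneracy map, so that
\(\iota_r^*z=z|\delta_r\).

\subsection{Newform quotients}

The degree of \(g:X_\Gamma\to A\) is the absolute value of the Pfaffian of the
form \((g^*x,g^*y)_\Gamma\) on \(H^1(A,\Z)\), since this is the Riemann form of the
polarization \(A^\vee\to A\).

Let \(f=\sum a_jq^j\in S_2(\Gamma_0(M))\) be a newform with coefficient field
\(K\). We use \(\pi_f^*\) to embed \(V=H^1(A_f,\Q)\) and \(L=H^1(A_f,\Z)\) in
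\(\cH\). By optimality, \(L\) is the set of classes in \(V\) that are integral on
\(X_0(M)\). One has \(\End_\Q(A_f)\otimes\Q=K\) \cite{RibetTwists}. This field acts
on \(V\) by self-adjoint operators, and \(\dim_KV=2\). The involution
\(\varepsilon\) induced by \(\tau\mapsto-\bar\tau\) is \(K\)-linear on \(V\) and
reverses the cup product, so its eigenvalues are \(1\) and \(-1\).

We use the following facts from newform theory \cite{AtkinLehner}. For
\(M\mid N\), the \(f\)-isotypic part of \(H^1(X_0(N),\Q)\) is
\[
        W(N)=\bigoplus_{r\mid N/M}V|\delta_r,
\]
and the maps \(\pi_f\circ\iota_r\) give a \(K\)-basis of
\(\Hom_\Q(J_0(N),A_f)\otimes\Q\). Write \(N=N'p^k\) with \(M\mid N'\) and
\(p\nmid N'/M\). For \(z\in W(N')\), the Atkin--Lehner involution at \(p\) of
level \(N\) sends \(z|\delta_p^i\) to \(\pm z|\delta_p^{k-i}\), with a sign that
depends only on \(f\) and \(p\). If \(p^2\mid M\), then \(a_p=0\), and hence
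\begin{equation}\label{eq:depleted}
        \sum_{j=0}^{p-1}z|\gamma_{1,j/p}=0\qquad(z\in W(N')).
\end{equation}

\subsection{Congruence classes and Ihara's lemma}

Fix a prime \(\ell\). Let \(\cH_\ell\subset\cH\) be the group of classes that are
\(\ell\)-integral on some \(X_\Gamma\). It is stable under \(\GL^+(\Q)\). Put
\(L_{(\ell)}=L\otimes\Zl\). The first lemma is the usual description of the
Shimura subgroup.

\begin{lemma}\label{lem:shimura}
Let \(rN'\mid N\) and \(z\in H^1(X_0(N'),\Q)\).
\begin{enumerate}
\item If \(z\in\cH_\ell\), then \(z|\delta_r-z\) is \(\ell\)-integral on
\(X_0(N)\), and \(z-\varepsilon z\) is \(\ell\)-integral on \(X_0(N')\).
\item If \(z|\delta_r\) is \(\ell\)-integral on \(X_0(N)\), then \(z\) is
\(\ell\)-integral on \(X_0(N')\).
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases \(z\in\cH_\ell\). The kernel of \(\bar z:\Gamma_0(N')\to\Q/\Zl\) is
therefore a congruence subgroup that contains every parabolic element of
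\(\Gamma_0(N')\). By Wohlfahrt's theorem \cite{Wohlfahrt}, a congruence subgroup
containing \(-1\) whose cusp widths divide \(N'\) contains \(\Gamma(N')\). The
kernel also contains \(\gamma_{1,1}\), so it contains \(\Gamma_1(N')\). Thus
\(\bar z\) is a function of the lower-right entry modulo \(N'\). Conjugation by a
diagonal matrix preserves this entry, which proves (1). Part (2) follows because
\((\Z/N\Z)^\times\to(\Z/N'\Z)^\times\) is surjective.
\end{proof}

We need Ihara's lemma with arbitrary level at \(p\), and without discarding
Eisenstein classes. As in Ribet's proof of the classical lemma \cite{RibetICM},
the main input is that every subgroup of finite index in \(\SL(\Z[1/p])\) is a
congruence subgroup \cite{Mennicke,SerreCSP}. We also use the theorem of
Calegari--Dimitrov--Tang \cite[Theorem~4.5.2]{CDT} that
\begin{equation}\label{eq:CDT}
        \Bigl(\varinjlim_nH^1(\Gamma(n),\Q/\Z)\Bigr)^{\SL(\widehat\Z)}=0.
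\end{equation}

\begin{lemma}\label{lem:ihara}
For every prime \(p\), no nonzero element of \(\cH/\cH_\ell\) is fixed by
\(\SL(\Q_p)\).
\end{lemma}

\begin{proof}
Let \(\widehat G\) be the completion of \(\SL(\Q)\) with respect to the subgroups
of finite index in \(\SL(\Z)\). It is an extension of \(\SL(\mathbb A_f)\) by the
congruence kernel \(C=\bigcap_n\widehat\Gamma(n)\), where \(\widehat\Gamma(n)\) is
the profinite completion of \(\Gamma(n)\). Modulo \(\Zl\), a class in \(\cH\) is a
continuous character of some \(\widehat\Gamma(n)\). By compactness, it vanishes on
\(C\) exactly when the class lies in \(\cH_\ell\). We may thus regard
\(\cH/\cH_\ell\) as a group of continuous characters \(C\to\Q/\Zl\), on which
\(\widehat G\) acts by conjugation.

Write \(\SL(\mathbb A_f)=\SL(\Q_p)\times\SL(\mathbb A_f^p)\), and let \(P\) and
\(P'\) be the preimages of the two factors. Then \(P\cap P'=C\) and
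\([P,P']\subseteq C\). Let \(z\in\cH/\cH_\ell\) be fixed by \(P\), and let
\(\gamma\in P'\). Since \([\gamma,xy]=[\gamma,x]\cdot x[\gamma,y]x^{-1}\), the formula
\[
        \chi(x)=z(\gamma x\gamma^{-1}x^{-1})
\]
defines a continuous character of \(P\) with finite image. Its restriction to
\(C\) is \(z'=z|\gamma-z\). Extend \(z'\) to a continuous character \(\phi\) of some
\(\widehat\Gamma(n)\), and put \(U=P'\cap\widehat\Gamma(n)\).

For \(u\in U\), the character \(x\mapsto\chi(uxu^{-1})-\chi(x)\) of \(P\) vanishes on
\(C\), because \(\chi=\phi\) there. It is therefore zero, since \(\SL(\Q_p)\) is
perfect. Hence \(\Phi(xu)=\chi(x)+\phi(u)\) is a well-defined character of \(PU\)
with finite image. It is continuous on the compact group
\(\widehat\Gamma(n)=(P\cap\widehat\Gamma(n))U\).

The group \(PU\) contains a subgroup of finite index in \(\SL(\Z[1/p])\). By the
congruence subgroup property, \(\Phi\) vanishes on \(\Gamma(n')\) for some multiple
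\(n'\) of \(n\). By continuity it vanishes on \(C\), so \(z'=0\). Thus \(z\) is fixed
by both \(P\) and \(P'\), and \eqref{eq:CDT} gives \(z=0\).
\end{proof}

\section{Denominator estimates and newform quotients}\label{sec:newform}

In this section \(f\) is an arbitrary newform of level \(M\), the level \(N\) is a
multiple of \(M\), and \(\ell\) is a fixed prime.

\subsection{Denominators of old coordinates}

For \(N=Mp\) with \(p\nmid M\), the following estimate is due to Ribet
\cite{RibetICM}. Ling \cite{Ling} determined kernels of degeneracy maps in
further cases.

\begin{proposition}\label{prop:coordinates}
Suppose that \(\ell^2\nmid\gcd(M,N/M)\). If \(z=\sum_{r\mid N/M}x_r|\delta_r\), with
\(x_r\in V\), is \(\ell\)-integral on \(X_0(N)\), then every \(x_r\) lies in
\(\cH_\ell\), and \(\sum_rx_r\in L_{(\ell)}\).
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:shimura}. For the
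first, let \(p\mid N/M\), write \(N=N'p^k\) with \(p\nmid N'/M\), and write
\(z=\sum_{i=0}^kz_i|\delta_p^i\) with \(z_i\in W(N')\). By induction on the number of
primes dividing \(N/M\), it suffices to show that \(z\in\cH_\ell\) implies
\(z_i\in\cH_\ell\) for all \(i\). Put \(n=\ord_p(M)\).

Let \(0\ne w\in\cH/\cH_\ell\). By Lemma~\ref{lem:ihara}, its stabilizer in
\(\SL(\Q_p)\) is a proper open subgroup, and every such subgroup is compact
\cite{Prasad}. So there are least integers \(\alpha=\alpha(w)\) and
\(\beta=\beta(w)\) such that \(w\) is fixed by \(\mat1{p^\alpha\Z_p}01\) and by
\(\mat10{p^\beta\Z_p}1\). The stabilizer contains an element of trace
\(2+p^{\alpha+\beta}\), and traces in a compact subgroup are integral. This fact
and conjugation by \(\delta_p\) give
\begin{equation}\label{eq:alpha-beta}
        \alpha(w)+\beta(w)\ge0,\qquad
        \alpha(w|\delta_p)=\alpha(w)-1,\qquad
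        \beta(w|\delta_p)=\beta(w)+1.
\end{equation}

Suppose that \(w\) is the image of an element of \(W(N')\). Then \(\alpha(w)\le0\).
The Atkin--Lehner matrix at \(p\) of level \(N'\) sends \(w\) to \(\pm w\), so it
normalizes the stabilizer. In \(\GL(\Q_p)\), this matrix is the product of an
element of the closure of \(\Gamma_0(N')\) and \(\mat01{-p^n}0\). The latter matrix
therefore normalizes the stabilizer, and
\begin{equation}\label{eq:symmetry}
        \beta(w)=\alpha(w)+n.
\end{equation}
If \(n\le1\), then \eqref{eq:alpha-beta} and \eqref{eq:symmetry} force
\(\alpha(w)=0\). The same holds if \(n\ge2\) and \(p\ne\ell\). Indeed,
\(\alpha(w)<0\) would give \(pw=0\) by \eqref{eq:depleted}, whereas
\(\cH/\cH_\ell\) is an \(\ell\)-primary group.

Let \(w_i\) be the image of \(z_i\), so that \(\sum_iw_i|\delta_p^i=0\). Suppose that
some \(w_i\) is nonzero, and take the least such \(i\). Then
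\(w_i=-\sum_{j>i}w_j|\delta_p^{j-i}\) has \(\alpha(w_i)<0\). This is a contradiction
unless \(n\ge2\) and \(p=\ell\). In that case \(k=1\) by hypothesis, so
\(w_0=-w_1|\delta_p\ne0\). Then \(\beta(w_0)-\alpha(w_0)=n+2\) by
\eqref{eq:alpha-beta} and \eqref{eq:symmetry} for \(w_1\). This contradicts
\eqref{eq:symmetry} for \(w_0\).
\end{proof}

In the remaining case we bound the denominators by a quantity that the degree
form will absorb. The argument is a topological counterpart of the two-cusp
estimate of \cite{JeonKwon}.

\begin{proposition}\label{prop:repeated}
Suppose that \(\ell^2\mid M\). Write \(N=N'\ell^k\) with \(\ell\nmid N'/M\), and put
\(e=\lfloor k/2\rfloor\). Let \(z=\sum_{i=0}^kz_i|\delta_\ell^i\), with
\(z_i\in W(N')\), be \(\ell\)-integral on \(X_0(N)\). If \(k\) is even, then every
\(\ell^ez_i\) is \(\ell\)-integral on \(X_0(N')\). If \(k\) is odd, the same holds for
\(i\ne e,e+1\), and \(\ell^e(z_e+z_{e+1}|\delta_\ell)\) is \(\ell\)-integral on
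\(X_0(N'\ell)\).
\end{proposition}

\begin{proof}
Put \(s_j=\sum_{i\ge j}z_i|\delta_\ell^i\), and let \(1\le j\le k\). The operator
\(U_\ell\) of level \(N\) preserves \(\ell\)-integrality. It kills \(W(N')\), and it
sends \(z_i|\delta_\ell^t\) to \(\ell z_i|\delta_\ell^{t-1}\) for \(t\ge1\). Hence
\[
        U_\ell^jz=\ell^js_j|\delta_\ell^{-j}\in W(N/\ell^j)
\]
is \(\ell\)-integral on \(X_0(N)\), and so on \(X_0(N/\ell^j)\) by
Lemma~\ref{lem:shimura}(2). Its pullback \(\ell^js_j\) is then \(\ell\)-integral on
\(X_0(N)\).

Apply this with index \(k+1-j\) to the Atkin--Lehner transform of \(z\), and
transform back. We find that \(\ell^{k+1-j}(z-s_j)\) is \(\ell\)-integral. Thus
\(\ell^{\min\{j,k+1-j\}}s_j\) is \(\ell\)-integral, and this is trivially true for
\(j=0\) and \(j=k+1\) as well. The exponent is at most \(e\), unless \(k\) is odd and
\(j=e+1\). Take differences of the remaining classes \(\ell^es_j\) and apply
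Lemma~\ref{lem:shimura}(2).
\end{proof}

\subsection{The degree form}

For \(r,s\mid N/M\), the operator \(\iota_{s,*}\iota_r^*\) comes from a
\(\Q\)-endomorphism of \(J_0(M)\), so it acts on \(V\) by an element \(a_{r,s}\in K\).
Self-adjointness of \(K\) gives \(a_{r,s}=a_{s,r}\), and every diagonal entry equals
\(a=[\Gamma_0(M):\Gamma_0(N)]\). For \(K=\Q\), this is the old degree matrix of
\cite{DerickxOrlic,JeonKwon}. For a vector \(c=(c_r)_{r\mid N/M}\) over \(K\), put
\[
        \varphi_c(x)=\sum_r(c_rx)|\delta_r,\qquad
        Q_N(c)=\sum_{r,s}a_{r,s}c_rc_s.
\]
Then
\begin{equation}\label{eq:degree-form}
        (\varphi_c(x),\varphi_c(y))_N=(Q_N(c)x,y)_M\qquad(x,y\in V).
\end{equation}

Fix a lattice \(L'\subset V\) of full rank, and let \([L:L']\in\Q_{>0}\) be the
generalized index. Neither lattice need be stable under the maximal order
\(\mathcal O_K\). Let \(\mathfrak d\) be the fractional ideal of
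\(\mathcal O_K\otimes\Zl\) generated by the elements \(\det_K\lambda\), where
\(\lambda\in\End_K(V)\) and \(\lambda L'\subseteq L_{(\ell)}\).

\begin{lemma}\label{lem:norm}
For every \(t\in\mathfrak d\), one has \([L:L']\,\mathrm N_{K/\Q}(t)\in\Zl\).
\end{lemma}

\begin{proof}
Let \(\lambda_1,\dots,\lambda_j\) generate the \(\Zl\)-module of such \(\lambda\), and
put \(P=\det_K(\sum T_i\lambda_i)\in K[T_1,\dots,T_j]\). The content ideal of \(P\)
contains \(\mathfrak d\). Up to sign, the polynomial
\([L:L']\,\mathrm N_{K/\Q}(P)\) is the determinant of \(\sum T_i\lambda_i\) with
respect to bases of \(L'\) and \(L\). Its coefficients therefore lie in \(\Zl\). By
Gauss's lemma in a Galois closure of \(K\), the content of \(\mathrm N_{K/\Q}(P)\) is
the norm of the content of \(P\). The assertion follows.
\end{proof}

\begin{lemma}\label{lem:form}
If \(\varphi_c(x)\) is \(\ell\)-integral on \(X_0(N)\) for all \(x\in L'\), then
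\(Q_N(c)\in\mathfrak d\).
\end{lemma}

\begin{proof}
First suppose that \(\ell^2\nmid\gcd(M,N/M)\). Put
\(I=\{t\in K:tL'\subseteq L_{(\ell)}\}\) and \(\sigma=\sum_rc_r\).
Proposition~\ref{prop:coordinates} gives \(\sigma\in I\) and
\(c_rL'\subset\cH_\ell\). For \(x\in L'\), the class
\((c_rx)|\delta_r-(c_rx)|\delta_s\) is \(\ell\)-integral on \(X_0(N)\) by
Lemma~\ref{lem:shimura}(1). Applying \(\iota_{s,*}\), we obtain
\((a_{r,s}-a)c_r\in I\).

Let \(t\in I\). By Lemma~\ref{lem:shimura}(1), both \(t\) and
\(t+c_s(1-\varepsilon)\) map \(L'\) into \(L_{(\ell)}\). Their determinants over \(K\)
are \(t^2\) and \(t(t+2c_s)\). Hence \(t^2\) and \(2tc_s\) lie in \(\mathfrak d\), and so
\[
        Q_N(c)=a\sigma^2+\sum_{r<s}2(a_{r,s}-a)c_rc_s\in\mathfrak d.
\]

Now suppose that \(\ell^2\mid M\), and use the notation of
Proposition~\ref{prop:repeated}. The spaces \(W(N')|\delta_\ell^i\) are mutually
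orthogonal. Indeed, the cup product divided by the covolume is invariant under
\(\GL^+(\Q)\). Averaging over the translations by \(j/\ell^{i+1}\), for
\(0\le j<\ell\), kills the \(i\)-th space by \eqref{eq:depleted} and fixes the later
ones. With \(c^{(i)}=(c_{\ell^ir})_{r\mid N'/M}\), it follows that
\[
        Q_N(c)=\ell^k\sum_{i=0}^kQ_{N'}(c^{(i)}).
\]
If \(k\) is even, this is \(\sum_iQ_{N'}(\ell^ec^{(i)})\). If \(k\) is odd, it is
\[
        Q_{N'\ell}\bigl(\ell^ec^{(e)},\ell^ec^{(e+1)}\bigr)
        +\ell\sum_{i\ne e,e+1}Q_{N'}\bigl(\ell^ec^{(i)}\bigr).
\]
By Proposition~\ref{prop:repeated}, the first case applies to every term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newform}]
Choose a \(\Q\)-isogeny \(u:A'\to A_f\). Then \((u\circ g)^*=\varphi_c\) for some
vector \(c\). Let \(L'\subset V\) be the lattice with \(u^*L'=H^1(A',\Z)\). The classes
in \(\varphi_c(L')=g^*H^1(A',\Z)\) are integral on \(X_0(N)\). Multiplication by
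\(t\in K\) on \(V\) has determinant \(\mathrm N_{K/\Q}(t)^2\) over \(\Q\). Taking
Pfaffians in \eqref{eq:degree-form} therefore gives
\[
        \deg g=\deg\pi_f\cdot[L:L']\cdot\bigl|\mathrm N_{K/\Q}(Q_N(c))\bigr|.
\]
By Lemmas~\ref{lem:norm} and~\ref{lem:form}, \(\deg g/\deg\pi_f\in\Zl\) for every
prime \(\ell\).
\end{proof}

\section{An integral basis for modular parametrizations}\label{sec:basis}

In this section and the next, \(f\) is the newform of a strong Weil curve \(E\)
with \(c_E=1\). Write \(E(\C)=\C/\Lambda\) with \(\omega_E=dz\). Then \(\pi_E\) is the
reduction modulo \(\Lambda\) of
\[
        F(\tau)=\sum_{j\ge1}\frac{a_j}{j}q^j.
\]
Fix a multiple \(N\) of \(M\) such that every prime factor of \(N/M\) divides \(D\).
Thus \(N=M\) when \(M\) is squarefree. Functions on the upper half-plane are taken
modulo constants.

\begin{definition}
Let \(\cM\) be the group of holomorphic functions \(h\) such that \(h\bmod\Lambda\)
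defines a map \(X_{\Gamma_1(N)\cap\Gamma(n)}\to E\) for some \(n\) prime to \(D\), and
such that the Fourier coefficients of \(h\) lie in a number field unramified at
the primes dividing \(D\). A pair \((r,b)\in\Q_{>0}\times\Q/\Z\) is
\emph{admissible} if the order of \(b\) is prime to \(D\) and
\(0\le\ord_p(r)\le\ord_p(N/M)\) for all \(p\mid D\).
\end{definition}

Homomorphisms between abelian varieties over \(\overline\Q\) are defined over
\(\overline\Q\). So for \(D=1\) the condition on coefficients is automatic, and
\(\cM=\varinjlim_n\Hom_\C(J(n),E)\). For an admissible pair, the function
\(F_{r,b}(\tau)=F(r\tau+b)\) lies in \(\cM\).

\subsection{The basis theorem}

For a prime \(p\nmid D\), put \(\epsilon_p=1\) if \(p\nmid M\) and \(\epsilon_p=0\)
otherwise. The Hecke relation at \(p\) reads
\begin{equation}\label{eq:hecke}
        \sum_{j=0}^{p-1}F_{r,b+j/p}=a_pF_{pr,pb}-\epsilon_pF_{p^2r,p^2b}.
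\end{equation}
The set \(\cB\) is modelled on Kubert's basis of the universal distribution
\cite{Kubert}. The numbers \(e^{2\pi ib}\), for \(b\in\cB\) with \(nb=0\), form a
\(\Z\)-basis of \(\Z[e^{2\pi i/n}]\), namely the tensor product of the power bases
for the prime powers in \(n\).

\begin{lemma}\label{lem:rewrite}
The relations \eqref{eq:hecke}, for primes \(p\) dividing the order of \(b\),
express every admissible \(F_{r,b}\) as an integral combination of admissible
\(F_{r',b'}\) with \(b'\in\cB\). The latter functions are linearly independent over
\(\Q\).
\end{lemma}

\begin{proof}
Call \(p\) bad for \(b\) if the \(p\)-primary component of \(b\) is represented in
\([1-1/p,1)\). If \(p\) is bad, solve \eqref{eq:hecke} for \(F_{r,b}\). The elements
\(pb\) and \(p^2b\) have smaller order than \(b\). For \(j\ne0\), the order of \(b+j/p\)
divides that of \(b\), and \(b+j/p\) has one bad prime fewer. Induction on the
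order, and then on the number of bad primes, proves the first assertion.

In a nontrivial rational combination \(\sum\kappa_{r,b}F_{r,b}\) with \(b\in\cB\), let
\(r\) be the least index that occurs. The coefficient of \(q^r\) is
\(\sum_b\kappa_{r,b}e^{2\pi ib}\ne0\).
\end{proof}

The next theorem contains Theorem~\ref{thm:basis}, because \(c_E=1\) for
squarefree \(M\). Its last step uses the N\'eron-model argument of Stevens and
Edixhoven \cite{Stevens,Edixhoven}. In \cite{JeonKwon} that argument is applied
to the differential \(dh\). Here we apply it to the leading coefficient of \(h\).

\begin{theorem}\label{thm:basis-general}
The functions \(F_{r,b}\), with \((r,b)\) admissible and \(b\in\cB\), form a
\(\Z\)-basis of \(\cM\).
\end{theorem}

\begin{proof}
Let \(h\in\cM\), normalized to vanish at \(\infty\). For a suitable \(n\) prime to
\(D\), the function \(h(n\tau)\) defines a map \(X_1(Nn^2)\to E\). We use the model of
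this curve that is the generic fiber of the smooth \(\Z\)-curve
\(\mathcal X_\mu(Nn^2)\). The cusp \(\infty\) is a section with completion
\(\operatorname{Spf}\Z[[q]]\) \cite[\S6.1.2]{CES}. The map is then defined over a
Galois number field \(k\) that contains the coefficients of \(h\) and is unramified
at the primes dividing \(D\).

We first show that \(h\) is a rational combination of admissible \(F_{r,b}\). If
\(E\) has complex multiplication, then the primes ramified in the CM field divide
\(D\). So in all cases \(\End_k(E)=\Z\), and the rational Tate module of \(E\) is
absolutely irreducible over \(k\) \cite{Faltings}. Let \(A_{f'}\) be a newform factor
of \(J_1(Nn^2)\) with \(\Hom_k(A_{f'},E)\ne0\). The Galois representation of some
conjugate of \(f'\) is then isomorphic over \(k\) to that of \(f\). By Schur's lemma,
\(f'\) is the twist of \(f\) by a character \(\chi\) of \(\operatorname{Gal}(k/\Q)\).

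The conductor of \(\chi\) is prime to \(D\). Hence \(f'=\sum\chi(j)a_jq^j\), and \(M\)
divides the level of \(f'\) \cite{AtkinLi}. By the Gauss sum formula, each oldform
of \(f'\) at level \(Nn^2\) is a complex combination of forms \(f(r\tau+b)\) with
\((r,b)\) admissible. Therefore \(h\) is a complex combination of admissible
\(F_{r,b}\).

Any \(j\) elements of \(\cM\) that are independent over \(\Q\) define a homomorphism
from a Jacobian to \(E^j\), over a field \(k\) as above. It is surjective because
\(\End_k(E)=\Z\). The elements are thus independent over \(\C\) as well. With
Lemma~\ref{lem:rewrite}, this gives
\[
        h=\sum_{r}\sum_{b\in\cB}\kappa_{r,b}F_{r,b},\qquad\kappa_{r,b}\in\Q.
\]

Next we show that the first nonzero Fourier coefficient of any nonzero
\(h\in\cM\) is an algebraic integer. A global minimal equation of \(E\) remains
minimal over \(k\), since \(E\) is semistable at every prime ramified in \(k\). By the
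N\'eron mapping property \cite{BLR}, the map \(h(n\tau)\) extends from
\(\mathcal X_\mu(Nn^2)_{\mathcal O_k}\) to the N\'eron model of \(E_k\). The formal
parameter \(-x/y\) therefore pulls back to a series \(t\in q\mathcal O_k[[q]]\). Now
\(h(n\tau)=\log_E(t)=t+O(t^2)\) has the same leading coefficient as \(t\).

Suppose that some \(\kappa_{r,b}\) is not an integer, and take \(r\) minimal with
this property. After subtracting from \(h\) the terms with smaller first index, we
obtain an element of \(\cM\) with leading coefficient
\(\sum_{b\in\cB}\kappa_{r,b}e^{2\pi ib}\). This is an algebraic integer, so all
\(\kappa_{r,b}\) with this \(r\) are integers, a contradiction.
\end{proof}

\subsection{A presentation by trees}

Let \(S\) be a finite set of primes that do not divide \(D\), containing all other
primes dividing \(M\). For \(p\in S\), let \(\mathcal V_p\) be the vertex set of the
Bruhat--Tits tree \cite{SerreTrees}, with its right action of \(\GL(\Q_p)\). Let
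\(o\) be the vertex fixed by \(\GL(\Z_p)\), and put \(o'=o\delta_p\). We define a
\(\GL(\Q_p)\)-module \(\Pi_p\) with a base element \(x_p^0\).

If \(p\nmid M\), put \(\cE_p=\mathcal V_p\), \(x_p^0=o\), and
\(\partial x=\sum_{x'\sim x}x'-a_px\) for a vertex \(x\). The module \(\Pi_p\) is
generated by the vertices, with relations \(\partial x=0\).

If \(p\mid M\), the module \(\Pi_p\) is generated by the oriented edges. The
relations are that reversal multiplies an edge by \(-a_p\), and that the edges
leaving any vertex have sum zero. Put \(x_p^0=(o,o')\). Let \(\cE_p\) be the set of
edges, each oriented away from its endpoint at even distance from \(o\). Let
\(\partial x\) be the sum of the members of \(\cE_p\) that meet \(x\).

In both cases there is an exact sequence of \(\SL(\Q_p)\)-modules
\begin{equation}\label{eq:resolution}
        0\longrightarrow\Z[\mathcal V_p]\xrightarrow{\ \partial\ }\Z[\cE_p]
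        \longrightarrow\Pi_p\longrightarrow0.
\end{equation}
For injectivity, consider a vertex in the support of a chain that is farthest
from \(o\).

Let \(G_S\) be the group of matrices in \(\GL^+(\Z[1/S])\) with lower-left entry in
\(N\Z[1/S]\). Let \(\mathcal D\) be the set of positive divisors of \(N/M\), with
trivial action, and form the \(G_S\)-module
\[
        \Pi_S=\Z[\mathcal D]\otimes\bigotimes_{p\in S}\Pi_p,
        \qquad x^0=\bigotimes_{p\in S}x_p^0.
\]

\begin{proposition}\label{prop:trees}
The rule \(d\otimes x^0\gamma\mapsto F(d\cdot\gamma\tau)\), for \(\gamma\in G_S\), defines
a \(G_S\)-equivariant injection \(\Pi_S\to\cM\). Every element of \(\cM\) lies in its
image for some \(S\).
\end{proposition}

\begin{proof}
By strong approximation, \(G_S\) is transitive on tuples of oriented edges indexed
by \(S\). The stabilizer of the tuple \((x_p^0)\) is \(\Z[1/S]^\times\Gamma_0(N)\),
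which fixes \(F(d\tau)\). So the rule is well defined on generators. It respects
reversal at \(p\mid M\), because the Atkin--Lehner eigenvalue is \(-a_p\).

The neighbors of \(o\) are \(o\gamma_{1/p,j/p}\), for \(0\le j<p\), and \(o\delta_p\).
These matrices fix the base elements at the other primes. Hence the relation
\(\partial o=0\) maps to an instance of \eqref{eq:hecke}. The remaining relations
are its translates, so the map is well defined on \(\Pi_S\).

The matrices \(\gamma_{r,b}\in G_S\) are transitive on tuples of vertices and on
tuples of unoriented edges. So \(\Pi_S\) is generated by the elements
\(d\otimes x^0\gamma_{r,b}\), which map to \(F_{dr,db}\in\cM\). Multiplication by \(d\) is
bijective on \(\Z[1/S]/\Z\). By the preceding paragraph, these generators satisfy
the relations \eqref{eq:hecke} already in \(\Pi_S\). Lemma~\ref{lem:rewrite} now
gives a generating set of \(\Pi_S\) with linearly independent image. The last
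assertion follows from Theorem~\ref{thm:basis-general}.
\end{proof}

Let \(\cE_p^0\subset\cE_p\) consist of \(o\) and its neighbors if \(p\nmid M\), and of
the edges at \(o\) if \(p\mid M\). For a vertex \(x\ne o\), let \(O(x)\subset\cE_p\) be
the set of the \(p\) neighbors of \(x\), or edges at \(x\), that lead away from \(o\).
These sets partition \(\cE_p\smallsetminus\cE_p^0\). Let \(C_p\) be the group of
chains on \(\cE_p\smallsetminus\cE_p^0\) whose coefficients have sum zero on every
\(O(x)\). Put \(\Pi_p^0=\Z[\cE_p^0]/\Z\,\partial o\).

\begin{lemma}\label{lem:local}
The group \(\Pi_p\) is free, and there is a decomposition of \(\SL(\Z_p)\)-modules
\[
        \Pi_p[1/p]=\Pi_p^0[1/p]\oplus C_p[1/p].
\]
The invariants of \(\Pi_p\) under the kernel of \(\SL(\Z_p)\to\PSL(\F_p)\) are
\(\Pi_p^0\). The invariants under the stabilizer of \(x_p^0\) in \(\SL(\Q_p)\) are
\(\Z x_p^0\). If \(p\nmid M\), the invariants under the stabilizer of \(\{o,o'\}\) are
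\(\Z o+\Z o'\).
\end{lemma}

\begin{proof}
For \(x\ne o\), the chain \(\partial x\) is the sum of the members of \(O(x)\) plus
terms closer to \(o\). Use it to eliminate one member of \(O(x)\), and use
\(\partial o\) to eliminate one neighbor or edge at \(o\) not involving \(o'\). The
remaining members of \(\cE_p\) form a basis of \(\Pi_p\). Each asserted group of
invariants is spanned by part of this basis, so it suffices to compute the
invariants over \(\Q\).

After inverting \(p\), the chains on \(O(x)\) are the direct sum of the constant
chains and the chains of sum zero. Induction on the distance from \(o\) gives the
decomposition. The stabilizer of \(x\ne o\) in the kernel of reduction is
transitive on \(O(x)\). Indeed, we may take \(x=o\delta_p^i\) and use the matrices
\(\mat10{p^i\Z_p}1\). So \(C_p\) has no nonzero invariants under this kernel, which
fixes \(\Pi_p^0\). The other invariants are spanned over \(\Q\) by orbit sums in
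\(\cE_p^0\), and the relation \(\partial o=0\) gives the stated result.
\end{proof}

\section{Local lifts and the main theorems}\label{sec:main}

We treat two cases together. In \emph{Case I}, \(\Gamma\subseteq\Gamma_0(N)\). In
\emph{Case II}, \(M\) is squarefree and \(\Gamma\subseteq\SL(\Z)\) is any congruence
subgroup. In both cases \(\Gamma\subset G_S\). Let \(\mathcal K_p\) be the closure in
\(\SL(\Q_p)\) of \(\Gamma_0(N)\) in Case I, and of \(\SL(\Z)\) in Case II. Fix a prime
\(\ell\).

The closure of \(\Gamma\) need not be a product of local groups. For this reason,
a \(\Gamma\)-invariant element of \(\Pi_S\) need not lift to an invariant integral
chain on \(\mathcal D\times\prod_p\cE_p\). We replace \(\cE_p\) by a set for which
such a lift exists over \(\Zl\).

\subsection{Equivariant lifts}

For \(p\in S\), define a \(\mathcal K_p\)-set \(Y_p\) and an equivariant map
\(\xi_p:Y_p\to\Pi_p\otimes\Q\) as follows.
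\begin{enumerate}
\item[(a)] If \(p=\ell\), or if \(p\mid M\) in Case I, then \(Y_p=\cE_p\) and \(\xi_p\) is
the natural map.
\item[(b)] If \(p\ne\ell\) and \(p\nmid M\), then \(Y_p\) is the set of unoriented edges,
and
\[
        \xi_p(\{x,x'\})=\frac{x+x'}{p+1+a_p}.
\]
The denominator is nonzero by the Hasse bound.
\item[(c)] If \(p\ne\ell\) and \(p\mid M\) in Case II, let \(e_0=x_p^0,e_1,\dots,e_p\) be the
edges at \(o\). Let \(Z_p\) be one \(\PSL(\F_p)\)-orbit of ordered triples of distinct
edges at \(o\), and put \(t_p=(p-1)/\gcd(2,p-1)\). Then \(Y_p=\cE_p\sqcup Z_p\), the map
\(\xi_p\) is the natural one on \(\cE_p\), and
\[
        \xi_p(e_i,e_j,e_k)=\frac{e_j-e_k}{(p+1)t_p}.
\]
\end{enumerate}

\begin{lemma}\label{lem:lift}
For \(p\in S\) with \(p\ne\ell\), there is a \(\mathcal K_p\)-equivariant homomorphism
\(s_p:\Pi_p\to\Zl[Y_p]\) such that \(\xi_p\circ s_p\) is the inclusion
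\(\Pi_p\subset\Pi_p\otimes\Q\).
\end{lemma}

\begin{proof}
Since \(p\) is a unit in \(\Zl\), Lemma~\ref{lem:local} allows us to define \(s_p\)
separately on \(C_p\) and on \(\Pi_p^0\).

In (a), use the inclusion on \(C_p\). The group \(\Pi_p^0\) is free on the \(p\) edges
at \(o\) other than \(x_p^0\). These are permuted by \(\mathcal K_p\), and we send each
to itself.

In (b), let \(\operatorname{st}(x)\) be the sum of the edges at a vertex \(x\). The
relation \(\partial x=0\) gives \(\xi_p(\operatorname{st}(x))=x\). Use the linear extension
of \(\operatorname{st}\) on \(C_p\), and put
\[
        s_p(o)=\operatorname{st}(o),\qquad
        s_p(x)=(p+1+a_p)\{o,x\}-\operatorname{st}(o)\quad(x\sim o).
\]
Then \(\xi_p(s_p(x))=x\) and \(\sum_{x\sim o}s_p(x)=a_ps_p(o)\), as required.

In (c), use the inclusion on \(C_p\). For \(v=\sum v_ie_i\in\Pi_p^0\), put
\[
        s_p(v)=\sum_{(e_i,e_j,e_k)\in Z_p}(v_i-v_k)\,(e_i,e_j,e_k).
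\]
This is well defined and equivariant. The group \(\PSL(\F_p)\) has order
\(p(p+1)t_p\), acts freely on triples, and is transitive on ordered pairs. So each
ordered pair of distinct edges occurs \(t_p\) times in any two given positions.
Since \(\sum_je_j=0\), we obtain
\[
        \sum_{Z_p}(v_i-v_k)(e_j-e_k)
        =t_p\Bigl(p\sum_kv_ke_k-\sum_{i\ne j}v_ie_j\Bigr)=t_p(p+1)v.\qedhere
\]
\end{proof}

Put \(Y=\mathcal D\times\prod_{p\in S}Y_p\), and let
\(\xi:\Zl[Y]\to\Pi_S\otimes\Q\) be the tensor product of the local maps.

\begin{proposition}\label{prop:lift}
Every \(\Gamma\)-invariant \(h\in\Pi_S\) equals \(\xi(c)\) for some \(\Gamma\)-invariant
\(c\in\Zl[Y]\).
\end{proposition}

\begin{proof}
If \(\ell\notin S\), apply \(\bigotimes_ps_p\) to \(h\). Otherwise write
\(Y=\cE_\ell\times Y'\). Applying \(s_p\) for \(p\ne\ell\) gives an invariant element of
\(\Pi_\ell\otimes\Zl[Y']\). Lift it to \(\Zl[Y]\) by \eqref{eq:resolution}. The lift is
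fixed by a normal subgroup \(\Gamma'\) of finite index in \(\Gamma\). The obstruction
to an invariant lift lies in
\[
        H^1\bigl(\Gamma/\Gamma',\ \Zl[\mathcal V_\ell\times Y']^{\Gamma'}\bigr).
\]
The coefficient module is a permutation module. By Shapiro's lemma, this group
is a direct sum of groups \(\Hom(H,\Zl)\) with \(H\) finite, and so it vanishes.
\end{proof}

\subsection{Pairing with the lifted generators}

We identify \(\Pi_S\) with its image in \(\cM\). An element \(h\in\Pi_S\otimes\Q\) then
defines a pullback \(h^*:V\to\cH\), which is linear in \(h\) and compatible with the
action of \(G_S\). Put \(m=\deg\pi_E\), so that \((L,L)_M=m\Z\). For \(y\in Y\), let
\(\Gamma^y\) be its stabilizer in \(G_S\cap\SL(\Q)\). This is a congruence group.

The denominators in \(\xi(y)\) disappear on pairing with integral classes.

\begin{proposition}\label{prop:pairing}
Let \(v\in L\) and \(w\in V\), with \(w\in L\) in Case II. Let \(y\in Y\), and let
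\(h\in\Pi_S\) be a \(\Gamma^y\)-invariant element such that \(h^*w\) is integral on
\(X_{\Gamma^y}\). Then
\[
        (\xi(y)^*v,\ h^*w)_{\Gamma^y}\in m\Zl.
\]
\end{proposition}

\begin{proof}
Write \(y=(d,(y_p))\). Let \(R\) be the product of the primes of type (b), and let
\(P\) be the product of the primes for which \(y_p\) is a triple. After translating
\(y\) and \(h\) by an element of \(G_S\), we may assume that \(y_p=\{o,o'\}\) for
\(p\mid R\), that \(y_p\) is some triple at \(o\) for \(p\mid P\), and that \(y_p=x_p^0\)
otherwise. Here \(\xi_p\) is defined on all triples at \(o\) by the formula in (c).
Then
\[
        \Gamma^y=\{\gamma\in\Gamma_0(NR):\gamma\equiv\pm1\bmod p
        \text{ for every }p\mid P\}.
\]
Its closure is the product of the local stabilizers. As the \(\Pi_p\) are free,
the invariants of \(\Pi_S\) are the tensor product of \(\Z[\mathcal D]\) and the local
invariants in Lemma~\ref{lem:local}. Put
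\[
        \Xi=\prod_{p\mid R}(p+1+a_p)^{-1}\sum_{r\mid R}F(r\tau).
\]
For \(r,s\mid R\), the operator \(\iota_{s,*}\iota_r^*\) at level \(MR\) acts on \(V\) by a
product over \(p\mid R\). The factor at \(p\) is \(p+1\) if \(\ord_p(r)=\ord_p(s)\), and is
\(a_p\) otherwise. Hence
\begin{equation}\label{eq:Xi}
        (\Xi^*v,\ x|\delta_s)_{MR}=(v,x)_M\qquad(x\in V,\ s\mid R).
\end{equation}

Suppose that \(P=1\). Then \(\xi(y)=\Xi(d\tau)\), and \(h^*w\in W(NR)\) by
Lemma~\ref{lem:local}. The pushforward of \(h^*w\) along
\(\iota_d:X_0(NR)\to X_0(MR)\) is an integral class \(\sum_{s\mid R}x_s|\delta_s\) in
\(W(MR)\). By \eqref{eq:Xi}, the pairing in question equals \((v,\sum_sx_s)_M\). Since
\(R\) is prime to \(M\), Proposition~\ref{prop:coordinates} gives
\(\sum_sx_s\in L_{(\ell)}\). This proves the assertion.

Suppose that \(P>1\), so that we are in Case II and \(N=M\). By
Lemma~\ref{lem:local}, \(h\) is an integral combination of functions
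\(F(s\cdot\gamma\tau)\) with \(s\mid R\) and \(\gamma\in\Gamma_0(MR/P)\). Such a \(\gamma\)
normalizes \(\Gamma^y\) and changes \(y\) only by permuting triples. We may therefore
assume that \(h=F(s\tau)\).

The group \(\Gamma_0(MR)/\Gamma^y\) is the product over \(p\mid P\) of the stabilizers of
\(e_0\) in \(\PSL(\F_p)\), which have order \(pt_p\). Summation over this stabilizer
sends \(e_0\) to \(pt_pe_0\) and every other \(e_j\) to \(-t_pe_0\). It thus sends
\(\xi_p(y_p)\) to \(0\) or \(\pm e_0\). So the trace of \(\xi(y)\) to \(\Gamma_0(MR)\) is \(0\)
or \(\pm\Xi\). By \eqref{eq:projection} and \eqref{eq:Xi}, the pairing is \(0\) or
\(\pm(v,w)_M\), which lies in \(m\Z\).
\end{proof}

\subsection{Proofs of the divisibility theorems}

\begin{proof}[Proof of Theorems~\ref{thm:semistable} and~\ref{thm:general}]
For squarefree \(M\) one has \(c_E=1\) and \(D=1\). The case
\(\Gamma\subseteq\Gamma_0(M)\) of Theorem~\ref{thm:semistable} is therefore contained
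in Theorem~\ref{thm:general}.

In Theorem~\ref{thm:general}, multiply \(n\) by the prime-to-\(D\) part of \(N\), and
then remove from \(N/M\) all primes not dividing \(D\). The hypotheses are
preserved, and we are in Case I. Lift \(u\circ g\) to a function on the upper
half-plane. Divide it by the largest integer \(j\) such that its periods on
\(\Gamma\) lie in \(j\Lambda\). The result is a \(\Gamma\)-invariant \(h\in\cM\) whose period
lattice has cyclic quotient in \(\Lambda\). The dual lattice
\[
        L'=\{x\in V:h^*x\text{ is integral on }X_\Gamma\}
\]
contains \(L\) with cyclic quotient, so it has a basis \(v,w\) with \(v\in L\). The
lattice \(g^*H^1(E',\Z)\) has finite index in \(h^*L'\). Hence \(\deg g\) is a multiple
of \((h^*v,h^*w)_\Gamma\).

For Theorem~\ref{thm:semistable} with \(E'=E\), we are in Case II. Let \(h\in\cM\) lift
\(g\), and let \(v,w\) be a basis of \(L\). Then \(\deg g=\pm(h^*v,h^*w)_\Gamma\).

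In both cases it remains to show that \(m\) divides \((h^*v,h^*w)_\Gamma\). Choose \(S\)
with \(h\in\Pi_S\), and fix a prime \(\ell\). By Proposition~\ref{prop:lift},
\(h=\sum_yc_y\xi(y)\), where the coefficients \(c_y\in\Zl\) are constant on
\(\Gamma\)-orbits. The sum of \(\xi\) over the orbit of \(y\) is the trace of \(\xi(y)\)
from \(\Gamma\cap\Gamma^y\) to \(\Gamma\). Let \(h_y\in\Pi_S\) be the trace of \(h\) from
\(\Gamma\cap\Gamma^y\) to \(\Gamma^y\). Two applications of \eqref{eq:projection} give
\[
        (h^*v,h^*w)_\Gamma
        =\sum_{y\in Y/\Gamma}c_y\,(\xi(y)^*v,h^*w)_{\Gamma\cap\Gamma^y}
        =\sum_{y\in Y/\Gamma}c_y\,(\xi(y)^*v,h_y^*w)_{\Gamma^y}.
\]
Each \(h_y^*w\) is a trace of the integral class \(h^*w\), so it is integral. By
Proposition~\ref{prop:pairing}, every term lies in \(m\Zl\). Since \(\ell\) was
arbitrary, the theorems follow.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

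The first example shows that Theorem~\ref{thm:semistable} fails for general
\(M\), and that the ramification condition in Theorem~\ref{thm:general} cannot be
dropped. The failure occurs already for \(\Gamma=\Gamma_0(M)\) and \(E'=E\), and no
absolute constant corrects it.

\begin{proposition}\label{prop:additive-example}
Let \(E\) be a strong Weil curve of conductor \(M\), and let \(P\mid D\) be a product
of \(t\) primes congruent to \(1\) modulo \(4\). Then
\(g(\tau)=\sum_j\pi_E(\tau+j/P)\), summed over the squares \(j\) in \((\Z/P\Z)^\times\),
defines a map \(X_0(M)\to E\) with
\[
        \deg g=\deg\pi_E\prod_{p\mid P}\frac{p+1}4.
\]
In particular, \(\ord_2(\deg g)=\ord_2(\deg\pi_E)-t\).
\end{proposition}

\begin{proof}
Let \(\gamma\in\Gamma_0(M)\) have lower-right entry \(d\). Since \(P^2\mid M\), one has
\(\gamma_{1,j/P}\gamma\in\Gamma_0(M)\gamma_{1,d^2j/P}\). So \(\gamma\) permutes the summands.

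For \(e\mid P\), put \(f_e=\sum_i\bigl(\frac ie\bigr)a_iq^i\). Since \(a_i=0\) unless \(i\) is
prime to \(P\), the quadratic Gauss sums give
\[
        g^*\omega_E=c_E\,2^{-t}\sum_{e\mid P}\pm\sqrt e\,f_e\,\frac{dq}q.
\]
The \(f_e\) are Hecke eigenforms with distinct eigenvalues, because \(f\) is not
invariant under twisting by the character of a real quadratic field. They are
therefore orthogonal. Their coefficients have the same absolute values, so by
the Rankin--Selberg formula they have the same Petersson norm. The degree is
proportional to the squared norm of the pullback of \(\omega_E\). Hence
\(\deg g/\deg\pi_E=4^{-t}\sum_{e\mid P}e\).
\end{proof}

The second example shows that one of the two alternatives in
Theorem~\ref{thm:semistable} must be assumed.

\begin{proposition}\label{prop:370}
Let \(E\) be the strong Weil curve isogenous to \(y^2-7xy+y=x^3\), of conductor
\(370\). There are a congruence subgroup \(\Gamma\subset\Gamma_0(37)\), a curve \(E'\)
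that is \(3\)-isogenous to \(E\), and a map \(X_\Gamma\to E'\) of degree
\(\frac43\deg\pi_E\).
\end{proposition}

\begin{proof}
Byeon and Yhee \cite{ByeonYhee} proved that the \(X_0\)- and \(X_1\)-optimal curves in
the class of \(y^2+axy+y=x^3\) differ by a \(3\)-isogeny if \(a^2+3a+9\) is a prime
power and no prime factor of \(a-3\) is congruent to \(1\) modulo \(6\). This applies
to \(a=-7\). So the periods of \(F\) on \(\Gamma_1(370)\) lie in a sublattice \(\Lambda_1\)
of index \(3\) in \(\Lambda\). The period character
\(\psi:\Gamma_0(370)\to\Lambda/\Lambda_1\) depends only on the lower-right entry modulo
\(37\), since \((\Z/10\Z)^\times\) has order \(4\). Put \(E'=\C/\Lambda_1\).

Choose a subgroup \(A_4\subset\PSL(\F_5)\) and a homomorphism \(A_4\to\SL(\F_2)\) with
image of order \(3\). Let \(\Gamma\subset\Gamma_0(37)\) be the preimage of its graph in
\(\SL(\F_2)\times\PSL(\F_5)\), and let \(\Gamma'\) be the preimage of the identity. Then
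\(\Gamma/\Gamma'\simeq A_4\). The indices of \(\Gamma\) and \(\Gamma_0(370)\) in \(\Gamma_0(37)\)
are \(30\) and \(18\).

Let \(e_0,e_1,e_2\in\Pi_2\) be the edges at \(o\). The Klein subgroup of \(A_4\) has three
orbits of size two on the six edges at \(o\) for \(p=5\). Let \(e_0',e_1',e_2'\in\Pi_5\)
be their sums, numbered so that \(\Gamma\) shifts both sets of indices
simultaneously. Since \(\sum e_i=0\) and \(\sum e_i'=0\), the element
\[
        h=(e_0\otimes e_1'-e_1\otimes e_0')\otimes x_{37}^0
\]
is \(\Gamma\)-invariant. It is a combination of translates of \(F\) by elements of
\(\Gamma_0(37)\), with coefficient sum zero. Each translate has period character
\(\psi\) on \(\Gamma'\). So the period map \(\Gamma\to\C/\Lambda_1\) of \(h\) factors through
\(A_4\).

The group \(\Gamma_0(37)\) contains an elliptic element of order \(3\). The elements
of order \(3\) form a single conjugacy class in each of \(\SL(\F_2)\) and
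\(\PSL(\F_5)\), so some conjugate lies in \(\Gamma\). It has period zero and generates
the abelianization of \(A_4\). Thus \(h\) defines a map \(X_\Gamma\to E'\).

Divide the Petersson product by the covolume, and scale it so that \(F\) has norm
\(1\). By double transitivity and the relations \(\partial o=0\), it is the tensor
product of the local forms in which each edge at \(o\) has norm \(1\) and distinct
edges have product \(-1/p\). So \(\langle e_i',e_i'\rangle=8/5\) and
\(\langle e_0',e_1'\rangle=-4/5\), and
\[
        \langle h,h\rangle=\frac85+\frac85-2\cdot\frac12\cdot\frac45=\frac{12}5.
\]
The composite \(X_\Gamma\to E'\to E\) therefore has degree
\(\frac{30}{18}\cdot\frac{12}5\deg\pi_E=4\deg\pi_E\). Dividing by \(3\) gives the
assertion.
\end{proof}

\end{document}
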